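# A short proof of the Weyl formulae for the Robin Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kachmar, Keraval and Raymond proved two Weyl formulae for the Laplacian with a strongly attractive Robin condition, together with a uniform comparison with an effective Hamiltonian on the boundary. We derive all three results from one integration by parts, a Rellich identity with an extra term that produces the mean curvature. The proof needs no Agmon estimates, one-dimensional models or Born–Oppenheimer reduction. It also extends the comparison to all non-positive eigenvalues.

## 1. Results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^3$ boundary $\Gamma$ and outward unit normal $\nu$. Let $L\ge0$ be the Laplace–Beltrami operator of $\Gamma$. Let $\kappa$ be the sum of the principal curvatures, so that $\kappa=d-1$ for the unit ball, and put $M=\max|\kappa|$.

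All functions are real, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Gamma)$. We write $\lambda_n(T)$ for the $n$-th eigenvalue of $T$, and $N(T,\lambda)$ for the number of eigenvalues $\le\lambda$, counted with multiplicity.

For $\alpha\ge0$, the Robin Laplacian $R_\alpha$ and the boundary operator $B_\alpha=L-\alpha\kappa$ are defined by the forms
$$
\int_\Omega|\nabla v|^2-\alpha\int_\Gamma v^2\quad\text{on }H^1(\Omega),
\qquad
b_\alpha(f)=\int_\Gamma\big(|\nabla_\Gamma f|^2-\alpha\kappa f^2\big)\quad\text{on }H^1(\Gamma).
$$

**Theorem 1.** *There is $C=C(\Omega)>0$ such that for all $\alpha,k\ge0$, with $r=C(1+|\alpha-k|)$,*
$$
N(B_\alpha,\alpha^2-k^2-r)\ \le\ N(R_\alpha,-k^2)\ \le\ N(B_\alpha,\alpha^2-k^2+r). \tag{1}
$$

The semiclassical operator of Kachmar, Keraval and Raymond [KKR] is $\mathcal L_h=h^2R_\alpha$, with $\alpha=h^{-1/2}$. Their results follow from (1) by choosing $k$. For $V\in C(\Gamma)$, put
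$$
w_V(E)=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\int_\Gamma(E+V)_+^{(d-1)/2},
$$
where $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$.

**Theorem 2.**

(a) *For every $E\in\mathbb R$, both $N(\mathcal L_h,-h+Eh^{3/2})$ and $N(h^{1/2}L-\kappa,E)$ equal $h^{-(d-1)/4}(w_\kappa(E)+o(1))$ as $h\to0$. Their ratio tends to $1$ if $E>-\max\kappa$. Both vanish for small $h$ if $E<-\max\kappa$.*

(b) *$N(\mathcal L_h,0)\sim N(hL,1)$ as $h\to0$.*

(c) *There are $K,h_0>0$ such that, for $0<h<h_0$ and every $n$ with $\lambda_n(\mathcal L_h)\le0$,*
$$
\lambda_n(\mathcal L_h^-)\le\lambda_n(\mathcal L_h)\le\lambda_n(\mathcal L_h^+),
\qquad
\mathcal L_h^\pm=-h+(1\pm Kh^{1/2})h^2L-h^{3/2}\kappa\pm Kh^2 .
$$

Parts (a) and (b) are Theorems 1.1 and 1.2 of [KKR]. There, (a) is written with the symbol $\sim$ for all $E$. At the single value $E=-\max\kappa$ this must be read as equality of the leading terms, as above. Section 6 shows that the ratio statement can fail at that value.

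Part (c) strengthens Theorem 3.1 of [KKR], which assumes $\lambda_n(\mathcal L_h)\le-\varepsilon_0h$ for a fixed $\varepsilon_0>0$.

### Previous work

Pankrashkin and Popoff [PP] proved $\lambda_n(R_\alpha)=-\alpha^2+\lambda_n(B_\alpha)+O(1)$ for each fixed $n$. The planar Weyl formulae are due to Helffer, Kachmar and Raymond [HKR]. Helffer and Kachmar [HK] later obtained an effective operator for all negative eigenvalues in the plane.

In general dimension, [KKR] proves (a) and the restricted form of (c) in four steps:

1. Localize to a shrinking collar by Agmon estimates.
2. Expand the metric in tubular coordinates.
3. Analyse a family of weighted one-dimensional Robin operators.
4. Project onto their ground states and estimate the commutators.

For (b), a short proof is already known. Robin eigenvalues can be counted by the Dirichlet-to-Neumann operator $D_k$ of $-\Delta+k^2$; see [AM] and the survey [GLP]. Rellich's identity then compares $D_0^2$ with $L$. This comparison goes back to Hörmander and to Provenzano and Stubbe [PS]; see [GKLP] for the history.

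Girouard, Karpukhin, Levitin and Polterovich [GKLP] extended it to the bound $|\lambda_n(D_k)-\sqrt{\lambda_n(L)+k^2}|\le C$, uniformly in $n$ and $k$. This determines the negative Robin eigenvalues up to $O(\alpha)$. That error is as large as the curvature term, so it gives neither (a) nor (c).

### What is new

We use the framework of [PS, GKLP] and add one term to the Rellich vector field (Lemma 3). On the boundary this term gives the potential $-k\kappa$. In the interior it completes a square, which reduces the error from the size of $D_k$ to the size of $D_k-k$, plus a constant. Completing squares in multiplier identities is an old device; compare [ML].

As a result, none of the four steps above is needed, and (a), (b) and (c) have one common proof. At $k=0$ the added term vanishes and we recover the known proof of (b). To my knowledge, Lemma 3 and the full parameter range of Theorem 1 are new.

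## 2. Standard facts

**The Dirichlet-to-Neumann operator.** Fix $k\ge0$ and put $\mathcal E(v)=\int_\Omega(|\nabla v|^2+k^2v^2)$. For $f\in H^{1/2}(\Gamma)$, let $u_f\in H^1(\Omega)$ solve $\Delta u=k^2u$ with trace $f$. The closed form $f\mapsto\mathcal E(u_f)$ defines a self-adjoint operator $D_k\ge0$ in $L^2(\Gamma)$ with compact resolvent.

**Regularity.** We use $H^2$ elliptic regularity only qualitatively [Gr, Chapter 2].

- If $f\in H^{3/2}(\Gamma)$, then $u_f\in H^2(\Omega)$. By Green's formula, $f\in\operatorname{Dom}D_k$ and $D_kf=\partial_\nu u_f$.
- Eigenfunctions of $D_k$ lie in $H^{3/2}(\Gamma)$. Indeed, their extensions have Neumann data in $H^{1/2}(\Gamma)$, and so lie in $H^2(\Omega)$.
- Eigenfunctions of $B_\alpha$ lie in $H^2(\Gamma)\subset H^{3/2}(\Gamma)$.

**Duality.** We have
$$
N(R_\alpha,-k^2)=N(D_k,\alpha). \tag{2}
$$
To see this, recall that the left side is the largest dimension of a subspace of $H^1(\Omega)$ on which $q(v)=\mathcal E(v)-\alpha\int_\Gamma v^2$ is non-positive. Writing $v=u_f+v_0$ with $v_0\in H_0^1(\Omega)$ gives
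$$
q(v)=\big(\mathcal E(u_f)-\alpha\|f\|^2\big)+\mathcal E(v_0),
$$
and $\mathcal E(v_0)>0$ unless $v_0=0$. So the trace maps any such subspace injectively to one on which $\mathcal E(u_f)\le\alpha\|f\|^2$. The map $f\mapsto u_f$ does the converse. This proves (2).

**Weyl's law on $\Gamma$.** As in [KKR], we use the classical formula
$$
\lim_{\varepsilon\to0}\varepsilon^{d-1}N(\varepsilon^2L-V,E)=w_V(E),\qquad V\in C(\Gamma),\ E\in\mathbb R. \tag{3}
$$
For smooth data this is [Z, Theorem 14.11]. It extends to continuous metrics and potentials by uniform approximation and min–max. Since $N$ is monotone in $E$ and $w_V$ is continuous, (3) also holds with $E+o(1)$ in place of $E$ on the left.

## 3. The key estimate

**Lemma 3.** *There is $C_0=C_0(\Omega)>0$ such that for all $k\ge0$ and all $f\in H^{3/2}(\Gamma)$ with $\|f\|=1$, the number $s=\|D_kf\|$ satisfies*
$$
|b_k(f)+k^2-s^2|\le C_0\big(1+(s-k)_+\big). \tag{4}
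$$

*Proof.* The distance to $\Gamma$ is $C^3$ in a collar of $\Gamma$ [GT, §14.6]. Fix $\rho\in C^3(\overline\Omega)$ equal to $-\operatorname{dist}(\cdot,\Gamma)$ in a smaller collar. Fix a smooth cutoff $0\le\chi\le1$ supported in that smaller collar, with $\chi=1$ on $\Gamma$. Put
$$
F=\nabla\rho,\qquad G=\chi F,\qquad A=\nabla^2\rho,\qquad\varphi=\Delta\rho .
$$
On $\Gamma$ we have $F=G=\nu$ and $\varphi=\kappa$. In the collar $|F|^2=1$, and differentiating gives $AF=0$ there. Hence
$$
|G|\le1\quad\text{and}\quad AG=0\qquad\text{throughout }\Omega .
$$
Below, $c$ denotes constants that depend only on these fixed functions.

Let $u=u_f$, and set
$$
e=|\nabla u|^2+k^2u^2,\qquad W=\nabla u-kuG,\qquad p=e-kG\cdot\nabla(u^2).
$$
Completing the square, and using that $A$ is symmetric with $AG=0$, we get
$$
p=|W|^2+k^2(1-|G|^2)u^2\ge|W|^2,\qquad A\nabla u\cdot\nabla u=AW\cdot W. \tag{5}
$$
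Also $\int_\Omega e=\langle D_kf,f\rangle\le s$. Since $\|f\|=1$, the divergence theorem gives
$$
\int_\Omega p=\int_\Omega e-k+k\int_\Omega u^2\operatorname{div}G\ \le\ s-k+ck\int_\Omega u^2. \tag{6}
$$

Now consider the vector field
$$
X=eF-2(F\cdot\nabla u)\nabla u-ku^2\varphi G .
$$
Its first two terms form Rellich's field. Using $\Delta u=k^2u$, we compute
$$
\begin{aligned}
\operatorname{div}(eF)&=\varphi e+F\cdot\nabla e,\\
\operatorname{div}\big(2(F\cdot\nabla u)\nabla u\big)&=2A\nabla u\cdot\nabla u+F\cdot\nabla e,\\
\operatorname{div}(ku^2\varphi G)&=\varphi\,(e-p)+ku^2\operatorname{div}(\varphi G).
\end{aligned}
$$
On $\Gamma$,
$$
X\cdot\nu=|\nabla_\Gamma f|^2+k^2f^2-(D_kf)^2-k\kappa f^2.
$$
Since $u\in H^2(\Omega)$ and $\varphi\in C^1(\overline\Omega)$, we have $X\in W^{1,1}(\Omega)$. The divergence theorem and (5) therefore give
$$
b_k(f)+k^2-s^2=\int_\Omega\Big(\varphi p-2AW\cdot W-ku^2\operatorname{div}(\varphi G)\Big). \tag{7}
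$$
By (5), the integrand is at most $c(p+ku^2)$ in absolute value. So (6) yields
$$
|b_k(f)+k^2-s^2|\le c\Big((s-k)_++k\int_\Omega u^2\Big).
$$

If $k\ge1$, then $k\int_\Omega u^2\le k^{-1}\int_\Omega e\le s/k\le1+(s-k)_+$, and (4) follows.

If $k<1$, omit the last term of $X$. The same computation gives
$$
|b_0(f)+k^2-s^2|=\Big|\int_\Omega(\varphi e-2A\nabla u\cdot\nabla u)\Big|\le cs\le c\big(1+(s-k)_+\big).
$$
Since $|b_k(f)-b_0(f)|\le M$, (4) follows again. ∎

## 4. Proof of Theorem 1

Take $C=C_0+M+C_0^2$, and let $f$ and $s$ be as in Lemma 3. We have $|b_\alpha(f)-b_k(f)|\le M|\alpha-k|$ and $(s-k)_+\le|\alpha-k|+(s-\alpha)_+$. So (4) gives
$$
|b_\alpha(f)+k^2-s^2|\le(C_0+M)(1+|\alpha-k|)+C_0(s-\alpha)_+ .
$$
If $s>\alpha$, then
$$
s^2-C_0(s-\alpha)\ge\alpha^2+(s-\alpha)^2-C_0(s-\alpha)\ge\alpha^2-C_0^2/4 .
$$
We obtain two implications:
$$
s\le\alpha\ \Longrightarrow\ b_\alpha(f)\le\alpha^2-k^2+r, \tag{8}
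$$
$$
s>\alpha\ \Longrightarrow\ b_\alpha(f)>\alpha^2-k^2-r. \tag{9}
$$

Let $Y\subset H^{3/2}(\Gamma)$ be spanned by the eigenfunctions of $D_k$ with eigenvalues in $[0,\alpha]$. By (2), $\dim Y=N(R_\alpha,-k^2)$. Every unit vector of $Y$ has $s\le\alpha$. Hence (8) and min–max give the upper bound in (1).

Let $Z\subset H^{3/2}(\Gamma)$ be spanned by the eigenfunctions of $B_\alpha$ with eigenvalues $\le\alpha^2-k^2-r$. If $\dim Z>\dim Y$, some unit vector $f\in Z$ is orthogonal to $Y$. This vector has $s>\alpha$, so (9) contradicts $f\in Z$. Thus $\dim Z\le\dim Y$, which is the lower bound. ∎

## 5. Proof of Theorem 2

Throughout, $\alpha=h^{-1/2}$ is large.

**(a)** Take $k=\sqrt{\alpha^2-E\alpha}$. Then $|\alpha-k|=|E|\alpha/(\alpha+k)\le|E|$. With $C_E=C(1+|E|)$, (1) gives
$$
N(h^{1/2}L-\kappa,E-C_Eh^{1/2})\le N(\mathcal L_h,-h+Eh^{3/2})\le N(h^{1/2}L-\kappa,E+C_Eh^{1/2}).
$$
The asymptotics follow from (3) with $\varepsilon=h^{1/4}$ and $V=\kappa$. If $E>-\max\kappa$, then $w_\kappa(E)>0$, so the ratio tends to $1$. If $E<-\max\kappa$, the right side vanishes for small $h$, because $L\ge0$.

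**(b)** Take $k=0$. For $h\le1$, (1) gives
$$
N(hL,1-2Ch^{1/2})\le N(\mathcal L_h,0)\le N(hL,1+2Ch^{1/2}).
$$
Apply (3) with $\varepsilon=h^{1/2}$ and $V=0$.

**(c)** Write $\lambda_n(R_\alpha)=-k^2$ with $k\ge0$, and put $x=\alpha^2-k^2$ and $\beta=\lambda_n(B_\alpha)$. We have $N(R_\alpha,-k^2)\ge n$, while $N(R_\alpha,-\ell^2)<n$ for every $\ell>k$. Use the upper bound in (1) at $k$ and the lower bound at $\ell$, and let $\ell\downarrow k$. This gives
$$
|x-\beta|\le C(1+|\alpha-k|)\le C(1+|x|/\alpha). \tag{10}
$$

Let $\alpha>2C$. Then (10) implies $|x|\le2|\beta|+2C$. Also $|\beta|\le\beta+2M\alpha$, because $\beta\ge-M\alpha$. Substituting in (10),
$$
|x-\beta|\le\frac{2C}{\alpha}\beta+2C+4CM .
$$
Now $(1\pm2C/\alpha)\beta$ is the $n$-th eigenvalue of $(1\pm2C/\alpha)L-\alpha\kappa\mp2C\kappa$. Take $K=2C+6CM$ and $\alpha>K$. Since $L\ge0$ and $|\kappa|\le M$, min–max gives
$$
\lambda_n\big((1-K/\alpha)L-\alpha\kappa\big)-K\ \le\ x\ \le\ \lambda_n\big((1+K/\alpha)L-\alpha\kappa\big)+K .
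$$
Subtract $\alpha^2$ and multiply by $h^2$. ∎

## 6. Two complements

Neither of these is needed for the proofs above.

### Parts (a) and (b) hold for $C^2$ boundaries

For a $C^2$ boundary the facts in Section 2 remain valid, and $\rho$ is $C^2$. The only change is that $\varphi$ is merely continuous.

Given $\eta>0$, choose $\psi\in C^1(\overline\Omega)$ with $|\psi-\varphi|\le\eta$, and use $\psi$ in place of $\varphi$ in $X$. Then (7) holds with $\psi$ in place of $\varphi$, up to the two terms $\int_\Omega(\varphi-\psi)e$ and $k\int_\Gamma(\psi-\kappa)f^2$. Their total size is at most
$$
\eta(s+k)\le2\eta k+\eta(s-k)_+.
$$
The same proof therefore gives (1) with $r=2\eta k+C_\eta(1+|\alpha-k|)$.

The proof of (b) is unchanged. In (a), the shift of $E$ becomes $2\eta+o(1)$. Let $h\to0$ and then $\eta\to0$.

### The ratio in (a) can fail at $E=-\max\kappa$

We construct a planar dumbbell whose boundary contains a long circular arc of maximal curvature.

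Let $T=3\pi/4+1/10$. Let $\zeta$ be smooth and non-increasing on $[0,T]$, equal to $1$ on $[0,3\pi/4]$ and to $0$ near $T$. Take the unit-speed curve starting at $(1,0)$ with tangent angle $\pi+\zeta(\tau)(\tau-\pi/2)$, $0\le\tau\le T$. It follows the unit circle through the angle $3\pi/4$, always moves left, stays in the upper half-plane, and ends in a horizontal segment. Its curvature is $\zeta+(\tau-\pi/2)\zeta'\le1$.

Reflect this curve in the vertical line through its endpoint and in the horizontal axis. The result bounds a smooth domain $\Omega$ with connected boundary, $\max\kappa=1$ and $\kappa\not\equiv1$. Hence
$$
N(h^{1/2}L-\kappa,-1)=0\qquad\text{for all }h>0 .
$$

In polar coordinates $(t,\theta)$, $\Omega$ contains the sector $\{t<1,\ |\theta|<3\pi/4\}$, whose arc lies in $\Gamma$. Put $\mu=2/3$ and $k=\sqrt{\alpha^2+\alpha}$. Define $v=I_\mu(kt)\cos(\mu\theta)$ in the sector and $v=0$ elsewhere, where $I_\mu$ is the modified Bessel function. Then $v\in H^1(\Omega)$, and $\Delta v=k^2v$ in the sector. Green's formula and the large-argument expansions [DLMF, §10.40] give
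$$
\frac{\mathcal E(v)}{\int_\Gamma v^2}=\frac{kI_\mu'(k)}{I_\mu(k)}=k-\frac12+\frac{4\mu^2-1}{8k}+O(k^{-2}),
\qquad\text{whereas}\qquad
\alpha=k-\frac12+\frac1{8k}+O(k^{-2}).
$$
Since $4\mu^2-1=7/9<1$, the quotient is less than $\alpha$ for large $\alpha$. Thus $N(\mathcal L_h,-h-h^{3/2})\ge1$ for small $h$, although the boundary count is zero.

## References

[AM] W. Arendt, R. Mazzeo, *Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup*, Commun. Pure Appl. Anal. 11 (2012), 2201–2212.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[GKLP] A. Girouard, M. Karpukhin, M. Levitin, I. Polterovich, *The Dirichlet-to-Neumann map, the boundary Laplacian, and Hörmander's rediscovered manuscript*, J. Spectr. Theory 12 (2022), 195–225.

[GLP] D. S. Grebenkov, M. Levitin, I. Polterovich, *Spectral properties of the Dirichlet-to-Neumann map for the Helmholtz equation*, arXiv:2604.11526.

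[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HK] B. Helffer, A. Kachmar, *Semi-classical edge states for the Robin Laplacian*, arXiv:2102.07187.

[HKR] B. Helffer, A. Kachmar, N. Raymond, *Tunneling for the Robin Laplacian in smooth planar domains*, arXiv:1509.03986.

[KKR] A. Kachmar, P. Keraval, N. Raymond, *Weyl formulae for the Robin Laplacian in the semiclassical limit*, Confluentes Math. 8 (2016), no. 2, 39–57. Theorem numbers refer to arXiv:1602.06179.

[ML] C. S. Morawetz, D. Ludwig, *An inequality for the reduced wave operator and the justification of geometrical optics*, Comm. Pure Appl. Math. 21 (1968), 187–203.

[PP] K. Pankrashkin, N. Popoff, *An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter*, J. Math. Pures Appl. 106 (2016), 615–650.

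[PS] L. Provenzano, J. Stubbe, *Weyl-type bounds for Steklov eigenvalues*, J. Spectr. Theory 9 (2019), 349–377.

[Z] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
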